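\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\Th}{\Theta}
\newcommand{\Tht}{\widetilde\Theta}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theoremno}{Theorem}
\renewcommand{\thetheoremno}{\Alph{theoremno}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{The tragedy of the commons:\\ The exact range of reversed Mean-Field Game travelling waves}
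\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Mean Field Game of Kobeissi, Mazari-Fouquer and Ruiz-Balet, in which fishermen harvest a bistable population and may turn an invasion front into an extinction front. Such reversed waves were known to exist in three asymptotic regimes. For every bistable nonlinearity, every Lagrangian and every discount factor $\lambda$, we prove that a reversed wave with speed $c$ exists if and only if $0<c\leq c^*(\lambda)$, and we characterise $c^*$ through a scalar differential equation. We then prove the coordination conjecture of these authors: when $\lambda$ is small, every reversed wave is beaten by a common strategy under which each fisherman earns more and the fish invade. This fails when $\lambda$ is large: for strongly convex Lagrangians and $\mathcal C^2$ nonlinearities, monotone reversed waves are then Pareto optimal among common strategies.
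\end{abstract}

\noindent\textbf{AMS classification (MSC2020):} 35C07, 35K57, 35Q89, 49N80.

\section{Introduction}
\subsection{Scope of the paper}

A species that would spread if left alone can be driven to extinction by harvesters who each follow their own interest. Kobeissi, Mazari-Fouquer and Ruiz-Balet \cite{KMR} gave a spatial version of this \emph{tragedy of the commons} \cite{Hardin}. In their model, a fleet of selfish fishermen travels along with a front of fish and forces it to retreat. Their main theorem provides such a \emph{reversed travelling wave} for every discount factor, provided the speed lies below a small, non-explicit bound. As they point out, this is only a sufficient condition. Our first question is therefore:
\begin{center}\emph{At which speeds, exactly, can selfish fishermen make the front retreat?}\end{center}
We give a complete answer, and we do so without the shape assumption that \cite{KMR} places on the nonlinearity.

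The outcome is only a tragedy if the fishermen could have done better. In \cite{KMR} this is shown for a specially designed Lagrangian, and the following question is left open:
\begin{center}\emph{Given a reversed wave, can the fishermen always coordinate so that\\ each of them earns more and the fish survive?}\end{center}
It is conjectured there that they can, for every Lagrangian, if the discount factor is small. We prove this conjecture. We also show that the answer is negative for large discount factors, already for quadratic costs.

\subsection{Mathematical set-up}

\paragraph{Bistable equations}
A function $f\in\mathcal C^1([0,1])$ is \emph{bistable} if its zeros are $0$, $1$ and some $\eta\in(0,1)$, with $f'(0),f'(1)<0<f'(\eta)$. We set $F(u)=\int_0^uf$ and assume that $F(1)>0$. We denote by $\beta$ the zero of $F$ in $(\eta,1)$, and we put
\[k:=\|f'\|_\infty,\qquad p_*:=\sqrt{-2F(\eta)}.\]
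Without fishermen, the population invades:

\begin{theoremno}[\cite{FM}]\label{Th:FM}
There exist $c_{TW}<0$ and an increasing solution of $-U''-c_{TW}U'=f(U)$ with $U(-\infty)=0$ and $U(+\infty)=1$. If $u_0:\R\to[0,1]$ is continuous and $\limsup_{-\infty}u_0<\eta<\liminf_{+\infty}u_0$, then the solution of $u_t-u_{xx}=f(u)$ with datum $u_0$ satisfies $\sup_x|u(t,x)-U(x-c_{TW}t-x_0)|\to0$ as $t\to\infty$, for some $x_0\in\R$.
\end{theoremno}

For $c\geq0$, we let $\Gamma_c$ be the positive solution of $-\Gamma''-c\Gamma'=f(\Gamma)$ that parametrises the unstable manifold of the saddle $(0,0)$. It is unique up to translation. Let $\sigma_c\leq+\infty$ be the first zero of $\Gamma_c'$, and let $\gamma_c:=\Gamma_c(\sigma_c)$. On $(-\infty,\sigma_c)$ we write $\Gamma_c'=P_c(\Gamma_c)$, so that
\begin{equation}\label{Eq:P}
P_c>0\quad\text{and}\quad P_cP_c'+cP_c+f=0\quad\text{in }(0,\gamma_c).
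\end{equation}
We extend $P_c$ by zero to $[0,1]$.

\paragraph{Mean Field Game}
The densities $\theta$ of fish and $m$ of fishermen are linked by
\begin{equation}\label{Eq:Fish}
\theta_t-\theta_{xx}=f(\theta)-m\theta .
\end{equation}
Each fisherman regards $\theta$ as given and chooses a velocity $x'=\alpha\in L^\infty(0,\infty)$ so as to maximise $\int_0^\infty e^{-\lambda t}\big(\theta(t,x(t))-L(\alpha(t))\big)dt$. Here $\lambda>0$ is the discount factor, and
\begin{equation}\tag{$\mathbf H_L$}\label{Hyp:L}
L\in\mathcal C^1(\R)\text{ is strictly convex and superlinear, with }L(0)=0=\min L.
\end{equation}
The Hamiltonian $H(q)=\sup_\alpha(q\alpha-L(\alpha))$ is of class $\mathcal C^1$, with $H'=(L')^{-1}$. When $\theta(t,x)=\Th(x-ct)$, the payoff of a fisherman who starts from $y$ is
\[\mathcal J(y,\alpha)=\int_0^\infty e^{-\lambda t}\big(\Th(s(t))-L(\alpha(t))\big)dt,\qquad s(t)=y+\int_0^t(\alpha-c).\]

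\subsection{Reversed travelling waves: first discussion}

\begin{definition}[\cite{KMR}]\label{De:Wave}
Let $\lambda,c>0$. A \emph{reversed MFG travelling wave}, or simply a \emph{wave}, consists of a continuous $\Th:\R\to(0,1]$ and a non-negative Radon measure $\M$ such that
\begin{equation}\label{Eq:Profile}
-\Th''-c\Th'=f(\Th)-\M\Th\ \text{ in }\mathcal D'(\R),\qquad\Th(-\infty)=0,\quad\Th(+\infty)=1,
\end{equation}
and such that $\alpha\equiv c$ maximises $\mathcal J(y,\cdot)$ for every $y\in\supp\M$. The wave is \emph{monotone} if $\Th$ is non-decreasing.
\end{definition}

The equilibrium payoff at $y\in\supp\M$ is thus $\cV(y)=(\Th(y)-L(c))/\lambda$. Throughout the paper we write
\[p:=\lambda L'(c),\qquad G(s):=\Th(s)-ps,\qquad\ell(\alpha):=L(\alpha)-L(c)-L'(c)(\alpha-c)\geq0.\]
An integration by parts gives
\begin{equation}\label{Eq:Gain}
\mathcal J(y,\alpha)-\mathcal J(y,c)=\int_0^\infty e^{-\lambda t}\big(G(s(t))-G(y)-\ell(\alpha(t))\big)dt.
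\end{equation}
The next lemma refines the preliminary observations of \cite[Section 1.3]{KMR}. In particular, it shows that $\M$ is always a bounded function.

\begin{lemma}\label{Le:Structure}
For any wave, $\Th\in W^{2,\infty}(\R)$ and $\Th<1$. The support of $\M$ is compact, non-empty and contained in $\{\Th'=p\}$. Almost everywhere,
\begin{equation}\label{Eq:M}
\M=\frac{f(\Th)+cp}{\Th}\one_{\{\Th'=p\}},\qquad\Th''=-\big(c\Th'+f(\Th)\big)\one_{\{\Th'\neq p\}}.
\end{equation}
Moreover $c\Th'\leq k\Th$ and $\M\leq2k$. To the left of $\supp\M$, the profile $\Th$ is a translate of $\Gamma_c$. To the right, $(\Th,\Th')$ lies on the stable manifold of $(1,0)$.
\end{lemma}

\begin{proof}
By \eqref{Eq:Profile}, $\Th'\in BV_{\rm loc}$, and $\Th'$ jumps by $\Th(y)\M(\{y\})\geq0$ at each point $y$. For $y\in\supp\M$, take $\alpha=c\pm\e\one_{[0,1]}$ in \eqref{Eq:Gain} and let $\e\to0$. This gives $\Th'(y^+)\leq p\leq\Th'(y^-)$. Hence $\Th'$ is continuous, and it equals $p$ on $\supp\M$. The derivative of a continuous $BV$ function does not charge any of its level sets \cite[Proposition 3.92]{AFP}. Restricting \eqref{Eq:Profile} to $\{\Th'=p\}$ and to its complement therefore gives \eqref{Eq:M}.

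In particular $|\Th''|\leq c|\Th'|+|f(\Th)|$. Every unit interval near $\pm\infty$ contains a point where $\Th'$ is small, so Gronwall's lemma yields $\Th'(\pm\infty)=0$. Thus $\supp\M$ is compact, and the description of the two tails follows. If $\Th(s)=1$ at some point, then $\Th'(s)=0$, and the same inequality forces $\Th\equiv1$, which is absurd. If $\M=0$, the energy $\Th'^2/2+F(\Th)$ is non-increasing, which contradicts $F(1)>0$.

Finally, wherever $c\Th'-k\Th>0$, \eqref{Eq:M} gives $\Th''\leq0$, so that $c\Th'-k\Th$ is decreasing there. Since this function tends to $0$ at $-\infty$, it is never positive. Then $\M\leq2k$ by \eqref{Eq:M}.
\end{proof}

\section{Main results}

\paragraph{Standing assumptions}
The function $f$ is bistable with $F(1)>0$, and $L$ satisfies \eqref{Hyp:L}. The additional assumption made in \cite{KMR},
\begin{equation}\label{Hyp:f2}
f\text{ has exactly one critical point in }[0,\eta],
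\end{equation}
is \emph{not} in force unless we say so.

\subsection{Existence of reversed MFG travelling waves}

The map $q\mapsto H(q)-cq+L(c)$ is a decreasing bijection from $(-\infty,L'(c)]$ onto $[0,\infty)$. Let $Q_c$ be its inverse, extended by $Q_c(w)=L'(c)$ for $w<0$. For instance, $Q_c(w)=c-\sqrt{2w_+}$ when $L(\alpha)=\alpha^2/2$. Our criterion involves the \emph{threshold equation}
\begin{equation}\label{Eq:w}
w'(u)=\frac{\lambda\,Q_c(w(u))}{P_c(u)}-1\quad\text{in }(0,\gamma_c),\qquad w(0)=L(c).
\end{equation}
It has a unique solution $w_{\lambda,c}$ (Lemma~\ref{Le:w}). As long as it is positive, $w_{\lambda,c}(u)/\lambda$ can be read as what a fisherman at fish density $u$ gains by dropping behind the front instead of keeping up with it. We let $c_{\max}$ be the unique positive root of $L(c)=\gamma_c$ (see Lemma~\ref{Le:Phase}).

\begin{theorem}\label{Th:Main}
There is a continuous, strictly decreasing bijection $c^*:(0,\infty)\to(0,c_{\max})$ such that, for all $\lambda,c>0$, the following are equivalent:
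\begin{enumerate}[i)]
\item there exists a reversed MFG travelling wave with discount factor $\lambda$ and speed $c$;
\item there exists a monotone one;
\item $w_{\lambda,c}$ vanishes somewhere in $(0,\gamma_c)$;
\item $c\leq c^*(\lambda)$.
\end{enumerate}
Moreover, $\lambda L'(c^*(\lambda))\to p_*$ as $\lambda\to\infty$. The four properties hold as soon as
\begin{equation}\label{Eq:Suff}
\int_{u_1}^{u_2}\Big(1-\frac{\lambda L'(c)}{P_c(u)}\Big)du\geq L(c)\qquad\text{for some }0<u_1<u_2<\gamma_c .
\end{equation}
\end{theorem}

Under \eqref{Hyp:f2}, monotone waves are obtained in \cite[Theorems 2.2--2.4]{KMR} in three regimes: for small $c$; for $c<c_{\max}$ and small $\lambda$; and for large $\lambda$ and $\lambda L'(c)\leq\max P_c$, when $L$ is strongly convex. (We use the numbering of the arXiv version.) Theorem~\ref{Th:Main} decides every pair $(\lambda,c)$, including the critical ones. It also shows that non-monotone waves cannot travel faster than monotone ones.

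Assumption \eqref{Hyp:f2} thus plays no part in existence. It does matter for uniqueness.

\begin{theorem}\label{Th:Unique}
Let $0<c\leq c^*(\lambda)$. The monotone wave is unique up to translation whenever
\begin{equation}\label{Hyp:Int}
\{u\in[0,1]:f(u)+cp\leq0\}\text{ is an interval }[u_-,u_+].
\end{equation}
This is the case for all $(\lambda,c)$ under \eqref{Hyp:f2}, and for any $f$ when $cp$ is small enough. On the other hand, there exist $f$, a quadratic $L$ and $(\lambda,c)$ for which there is a continuum of monotone waves, no two of which are translates.
\end{theorem}

\subsection{Coordination \& the tragedy of the commons}

As in \cite{KMR}, to coordinate is to follow a common velocity field.

\begin{definition}\label{De:Coord}
Let $(\Th,\M)$ be a wave. A \emph{coordinated strategy} is a bounded measurable field $\alpha(t,x)$ that is Lipschitz in $x$, locally uniformly in $t\geq0$. Let $x_\alpha(t,y)$ be its flow, let $m$ solve $m_t+(\alpha m)_x=0$ with $m(0)=\M$, and let $\theta_\alpha$ solve \eqref{Eq:Fish} with $\theta_\alpha(0)=\Th$. The payoff of the fisherman who starts from $y$ is
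\[J_\alpha(y)=\int_0^\infty e^{-\lambda t}\big[\theta_\alpha-L(\alpha)\big](t,x_\alpha(t,y))\,dt .\]
\end{definition}

The next result proves the conjecture of \cite[Sections 2.2 and 8]{KMR}.

\begin{theorem}\label{Th:Coord}
There exists $\lambda_1=\lambda_1(f,L)>0$ with the following property. For every $\lambda\leq\lambda_1$ and every wave with discount factor $\lambda$, of any speed and monotone or not, there is a coordinated strategy $\alpha$ such that:
\begin{enumerate}
\item every fisherman gains: $\inf_{\supp\M}(J_\alpha-\cV)>0$;
\item the fish invade: for every $x_1\in\R$, $\theta_\alpha(t,\cdot)\to1$ uniformly on $[x_1,\infty)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

The restriction to small $\lambda$ cannot be removed.

\begin{theorem}\label{Th:Pareto}
Assume that $f\in\mathcal C^2([0,1])$ and that $L(\alpha)-D\alpha^2/2$ is convex for some $D>0$. There exists $\lambda_2=\lambda_2(f,D)$ such that every monotone wave with $\lambda\geq\lambda_2$ is Pareto optimal. More precisely, if a coordinated strategy satisfies $J_\alpha\geq\cV$ on $\supp\M$, then $x_\alpha(t,y)=y+ct$ for all $y\in\supp\M$, and so $\theta_\alpha(t,x)=\Th(x-ct)$.
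\end{theorem}

In this regime, any coordinated strategy that saves the fish makes some fisherman strictly worse off.

\subsection{Bibliographical references}

The closest work is \cite{KMR}. We take from it the model, the comparison of $\Th$ with its affine extension, the use of a weighted Hardy inequality for large $\lambda$, and the idea of diluting the fleet so that the fish can invade. Mean Field Games go back to \cite{HMC,LL}. Later work on harvesting games and their cooperative counterpart \cite{KMR2,LMN1,LMN2} deals with uniqueness and long-time behaviour for monostable equations in bounded domains. As far as we know, the two questions above have not been answered there or elsewhere.

The reversal of a front by a planner, with no equilibrium constraint, is studied through phase portraits in \cite{BCS}. Whether a steady state of a non-concave discounted control problem is globally optimal is a classical question in economics \cite{Skiba}. Our criterion is in the spirit of Wagener's description of such thresholds by heteroclinic bifurcations \cite{Wagener}. Theorem~\ref{Th:Coord} uses the familiar fact that, at an equilibrium, a small deviation has no first-order cost for its author but has a first-order effect on the others \cite{Dubey}. Theorem~\ref{Th:Pareto} is proved by the classical device of welfare weights, which we construct from an adjoint equation.

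\section{The phase portrait and the threshold equation}

\subsection{Phase portrait analysis when $\M\equiv0$}

The following facts are standard (compare \cite[Section 3]{KMR}).

\begin{lemma}\label{Le:Phase}
\begin{enumerate}[i)]
\item For $c\geq0$, we have $\gamma_c\in[\eta,\beta]$, and $\gamma_c>\eta$ if and only if $\sigma_c<\infty$. The function $P_c$ is continuous on $[0,1]$, and $P_0=\sqrt{(-2F)_+}$.
\item For $c>0$ and $s\neq\sigma_c$, we have $0<\Gamma_c(s)<\gamma_c$ and $|\Gamma_c'(s)|\leq P_c(\Gamma_c(s))$.
\item If $0\leq\tilde c<c$, then $\gamma_{\tilde c}\geq\gamma_c$ and $P_{\tilde c}>P_c$ in $(0,\gamma_c)$. The maps $c\mapsto\gamma_c$ and $c\mapsto P_c\in\mathcal C([0,1])$ are continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
The energy $\Gamma_c'^2/2+F(\Gamma_c)$ starts from $0$. It is constant if $c=0$ and strictly decreasing if $c>0$. This gives $\Gamma_c\leq\beta$, the formula for $P_0$, and ii). If $\sigma_c<\infty$, then $\Gamma_c''(\sigma_c)<0$, so $f(\gamma_c)>0$. Otherwise $(\Gamma_c,\Gamma_c')$ tends to an equilibrium, which must be $(\eta,0)$. This proves i).

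The slope of $P_c$ at $0$ is $\frac12(-c+\sqrt{c^2-4f'(0)})$, so $P_{\tilde c}>P_c$ near $0$. At a first contact point in $(0,\gamma_c)$, \eqref{Eq:P} would give $(P_{\tilde c}-P_c)'=c-\tilde c>0$, which is impossible. In particular $P_c\leq P_0\leq p_*$. Next, $\frac12P_c(u)^2+F(u)=-c\int_0^uP_c$ for $u\leq\gamma_c$. Hence
\[0\leq F(\gamma_{\tilde c})-F(\gamma_c)\leq(c-\tilde c)p_*,\qquad0\leq P_{\tilde c}^2-P_c^2\leq2(c-\tilde c)p_*\ \text{ on }[0,\gamma_c].\]
The second bound extends to $[\gamma_c,1]$, where $P_{\tilde c}$ is non-increasing. Since $F$ is strictly increasing on $[\eta,1]$, both continuity statements follow.
\end{proof}

\subsection{The threshold equation}

The function $Q_c(w)$ is continuous in $(c,w)$ and non-increasing in $w$. It is positive exactly when $w<L(c)$. It is also non-decreasing in $c$. Indeed, if $\tilde c<c$ and $q=Q_{\tilde c}(w)\leq L'(\tilde c)$, then
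\[H(q)-cq+L(c)-w_+=L(c)-L(\tilde c)-q(c-\tilde c)\geq0,\]
so that $Q_c(w)\geq q$.

\begin{lemma}\label{Le:w}
Equation \eqref{Eq:w} has a unique solution $w_{\lambda,c}\in\mathcal C([0,\gamma_c])\cap\mathcal C^1((0,\gamma_c))$, and:
\begin{enumerate}[i)]
\item $L(c)-u<w_{\lambda,c}(u)<L(c)$ in $(0,\gamma_c)$;
\item $w_{\lambda,c}$ depends continuously on $(\lambda,c)$, locally uniformly in $(0,\gamma_c)$;
\item if $\tilde\lambda\leq\lambda$, $\tilde c\leq c$ and $(\tilde\lambda,\tilde c)\neq(\lambda,c)$, then $w_{\tilde\lambda,\tilde c}<w_{\lambda,c}$ in $(0,\gamma_c)$;
\item if $w_{\lambda,c}$ vanishes in $(0,\gamma_c)$, then $P_c\geq p$ at its first zero; otherwise, $\inf w_{\lambda,c}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Q_c$ is non-increasing, the squared difference of two solutions is non-increasing. This gives uniqueness. For existence, use Peano's theorem to solve the equation from $w(\delta)=L(c)$. We have $w'=-1$ wherever $w=L(c)$, so $w\leq L(c)$. It follows that $w'\geq-1$ and $w\geq L(c)-u$. Ascoli's theorem gives a solution as $\delta\to0$. It cannot equal $L(c)$ at an interior point, since its derivative would then vanish, and i) follows. It extends continuously to $\gamma_c$ because $w+u$ is monotone and bounded. The bounds i), Ascoli's theorem and uniqueness give ii).

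For iii), write $\tilde w=w_{\tilde\lambda,\tilde c}$ and $w=w_{\lambda,c}$. At a point of $(0,\gamma_c)$ where $\tilde w\geq w$, we have $0<Q_{\tilde c}(\tilde w)\leq Q_c(w)$ and $\tilde\lambda/P_{\tilde c}<\lambda/P_c$. Hence $(\tilde w-w)'<0$ there. Going backwards from such a point would give $\tilde w(0)>w(0)$, which is false.

At a first zero, $0\geq w'=p/P_c-1$. Finally, $P_c(\gamma_c)=0$, so near $\gamma_c$ we have $w'>0$ wherever $w\leq L(c)/2$. A positive solution therefore stays away from $0$.
\end{proof}

\section{The exact range of speeds (proof of Theorem~\ref{Th:Main})}

The implication ii)$\Rightarrow$i) is trivial. We prove i)$\Rightarrow$iii), then iii)$\Rightarrow$ii), and finally iii)$\Leftrightarrow$iv). With $w=w_{\lambda,c}$, define on $\R$ the bounded continuous functions
\[\cW:=\frac{\Gamma_c+w(\Gamma_c)-L(c)}\lambda,\qquad q:=Q_c(w(\Gamma_c))\geq0.\]
For $s\neq\sigma_c$, \eqref{Eq:w} gives $\cW'=q\,\Gamma_c'/P_c(\Gamma_c)$. By Lemma~\ref{Le:Phase} and the definition of $Q_c$,
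\begin{gather}
|\cW'|\leq q\ \text{ in }\R\setminus\{\sigma_c\},\qquad\cW'=q\ \text{ in }(-\infty,\sigma_c),\label{Eq:W1}\\
\lambda\cW+cq-H(q)=\Gamma_c\quad\text{wherever }w(\Gamma_c)\geq0.\label{Eq:W2}
\end{gather}

\subsection{The condition is necessary}

Suppose that a wave exists and that $w$ does not vanish in $(0,\gamma_c)$, so that $\inf w>0$. Let $y=\min\supp\M$. After a translation, $\Th=\Gamma_c$ on $(-\infty,y]$. The feedback $a:=H'(q)$ is continuous, and $0\leq a\leq\sup a<c$. Let $s(t)$ solve $s'=a(s)-c$ with $s(0)=y$. This trajectory is strictly decreasing, so it only visits points where $\Th=\Gamma_c$. Using \eqref{Eq:W1}, the identity $qa=H(q)+L(a)$ and \eqref{Eq:W2}, we obtain, except at one time at most,
\[\frac d{dt}\cW(s(t))\geq q\,(a-c)=\lambda\cW-\Gamma_c+L(a).\]
Multiplying by $e^{-\lambda t}$ and integrating yields
\[\mathcal J\big(y,a(s(\cdot))\big)\geq\cW(y)>\frac{\Th(y)-L(c)}\lambda=\mathcal J(y,c).\]
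This contradicts Definition~\ref{De:Wave}.

\subsection{The condition is sufficient}

Assume that $w$ vanishes in $(0,\gamma_c)$, and let $s^\sharp<\sigma_c$ be such that $\Gamma_c(s^\sharp)$ is its first zero. Then $\Gamma_c'(s^\sharp)\geq p$ by Lemma~\ref{Le:w}. Choose a point where $\Gamma_c(s)-ps$ attains its maximum over $[s^\sharp,\infty)$, and translate it to $0$. Then $\Gamma_c'(0)=p$, and $0<\sigma_c$ because $\Gamma_c\leq\gamma_c$. Setting $\Tht(s):=\Gamma_c(0)+ps$, we have
\begin{equation}\label{Eq:Below}
\Gamma_c\leq\Tht\quad\text{on }[s^\sharp,\infty).
\end{equation}
Without \eqref{Hyp:f2}, the profile may be unable to follow the line $\Tht$, since \eqref{Eq:M} could then give a negative $\M$. We use $\Tht$ as an obstacle instead.

\begin{lemma}\label{Le:Obstacle}
Problem \eqref{Eq:Profile} has a solution with $\Th'>0$ and $0\leq\M\in L^\infty(\R)$, such that
\[\Th=\Gamma_c\text{ on }(-\infty,0],\qquad\Th\leq\Tht\text{ on }[0,\infty),\qquad\supp\M\subset\{s\geq0:\Th(s)=\Tht(s)\}.\]
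\end{lemma}

\begin{proof}
For $n\geq1$, consider the penalised problem
\[-\Th_n''-c\Th_n'=f(\Th_n)-n(\Th_n-\Tht)_+\ \text{ in }(0,\infty),\qquad\Th_n(0)=\Gamma_c(0).\]
The constant $1$ is a supersolution, and $\Gamma_c$ is a subsolution by \eqref{Eq:Below}. Let $U$ be the front of Theorem~\ref{Th:FM}. For $\tau$ large, $U(\cdot-\tau)\leq\Tht$ on $[0,\infty)$. Since $-U''-cU'-f(U)=(c_{TW}-c)U'\leq0$, this translate is a subsolution too. Monotone iteration starting from $1$ gives a solution with
\[\max\big(\Gamma_c,U(\cdot-\tau)\big)\leq\Th_n\leq1.\]
At a positive maximum of $\Th_n-\Tht$, we have $\Th_n'=p$ and $\Th_n''\leq0$. Hence $n(\Th_n-\Tht)_+\leq\|f\|_\infty+cp$ everywhere, and $(\Th_n)$ is bounded in $W^{2,\infty}(0,\infty)$.

Along a subsequence, $\Th_n\to\Th$ in $\mathcal C^1_{\rm loc}([0,\infty))$, and the penalty converges weakly-$*$ to a non-negative function, which we write as $\M\Th$. We have $\Th\leq\Tht$ and $\Th(+\infty)=1$, and $\M$ vanishes on the open set $\{\Th<\Tht\}$. The inequalities $\Gamma_c\leq\Th\leq\Tht$ force $\Th'(0)=p$. Extending $\Th$ by $\Gamma_c$ and $\M$ by $0$ therefore gives a solution of \eqref{Eq:Profile}.

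Suppose that $\Th'$ has a first zero $r>0$. Since $\Th'=p$ at contact points, $\Th(r)<\Tht(r)$. Near $r$, then, $\Th$ is a non-constant solution of the equation with $\M=0$. Thus $\Th''(r)=-f(\Th(r))<0$, and $\Th(r)<1$. As long as $\Th<\Tht$, the energy strictly decreases from the value $F(\Th(r))$, so $\Th$ cannot return to the level $\Th(r)$. It follows that $\Th<\Th(r)<\Tht$ on all of $(r,\infty)$. This contradicts $\Th(+\infty)=1$.
\end{proof}

It remains to check that $\alpha\equiv c$ is optimal on $\supp\M$. Put $d:=\Tht(s^\sharp)-\Gamma_c(s^\sharp)\geq0$ and
\[\overline\cV:=\cW+\frac d\lambda\ \text{ on }(-\infty,s^\sharp],\qquad\overline\cV:=\frac{\Tht-L(c)}\lambda\ \text{ on }[s^\sharp,\infty).\]
Since $w(\Gamma_c(s^\sharp))=0$, the two pieces have the same value and the same derivative $L'(c)$ at $s^\sharp$. So $\overline\cV$ is $\mathcal C^1$ and Lipschitz. By \eqref{Eq:W1} and \eqref{Eq:W2}, the quantity $\lambda\overline\cV+c\overline\cV'-H(\overline\cV')$ equals $\Gamma_c+d$ to the left of $s^\sharp$. It equals $\Tht$ to the right. In both cases it is at least $\Th$. For any control $\alpha$, we deduce that
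\[\frac d{dt}\overline\cV(s(t))=(\alpha-c)\overline\cV'\leq H(\overline\cV')+L(\alpha)-c\overline\cV'\leq\lambda\overline\cV-\Th+L(\alpha),\]
and hence that $\mathcal J(y,\alpha)\leq\overline\cV(y)$. For $y\in\supp\M$ we have $\Th(y)=\Tht(y)$, so $\overline\cV(y)=\mathcal J(y,c)$. Therefore $(\Th,\M)$ is a monotone wave.

\subsection{The critical speed}

Let $\mathcal A\subset(0,\infty)^2$ be the set of pairs $(\lambda,c)$ for which iii) holds. By Lemma~\ref{Le:w}, i) and iv),
\begin{equation}\label{Eq:Nec}
(\lambda,c)\in\mathcal A\quad\Longrightarrow\quad c<c_{\max}\ \text{ and }\ \lambda L'(c)\leq\max P_c\leq p_*.
\end{equation}
Since $w'\leq p/P_c-1$ and $w(u_1)<L(c)$, condition \eqref{Eq:Suff} implies that $(\lambda,c)\in\mathcal A$. For fixed $\lambda$, it holds when $c$ is small, because $P_c\to P_0$ and $L(c),L'(c)\to0$.

The set $\mathcal A$ is closed in $(0,\infty)^2$. Indeed, let $(\lambda_n,c_n)\in\mathcal A$ tend to $(\lambda,c)\in(0,\infty)^2$. The first zeros $u_n$ of $w_{\lambda_n,c_n}$ satisfy $P_{c_n}(u_n)\geq\lambda_nL'(c_n)$. Any accumulation point of $(u_n)$ thus lies in $(0,\gamma_c)$, and it is a zero of $w_{\lambda,c}$ by Lemma~\ref{Le:w} ii).

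Next, let $(\lambda,c)\in\mathcal A$, and let $(\tilde\lambda,\tilde c)$ be as in Lemma~\ref{Le:w} iii). Then $w_{\tilde\lambda,\tilde c}$ takes negative values, so $(\tilde\lambda,\tilde c)$ lies in the interior of $\mathcal A$. Consequently $\mathcal A=\{0<c\leq c^*(\lambda)\}$ for some function $c^*$, and this function is strictly decreasing and lower semicontinuous. It is upper semicontinuous because $\mathcal A$ is closed.

If $c<c_{\max}$, choose $u_1,u_2\in(0,\gamma_c)$ with $u_2-u_1>L(c)$. Then \eqref{Eq:Suff} holds for small $\lambda$, so $c^*(0^+)=c_{\max}$. Finally, fix $p\in(0,p_*)$ and an interval $[u_1,u_2]$ on which $P_0>p$, and define $c$ by $\lambda L'(c)=p$. As $\lambda\to\infty$ we have $c\to0$, so \eqref{Eq:Suff} eventually holds. Together with \eqref{Eq:Nec}, this gives $\lambda L'(c^*(\lambda))\to p_*$, and in particular $c^*(+\infty)=0$. \qed

\section{Uniqueness (proof of Theorem~\ref{Th:Unique})}

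Assume that a wave exists. The set in \eqref{Hyp:Int} is contained in $(0,\eta)$. It is non-empty by \eqref{Eq:Nec}, since $f=-cP_c$ at a maximum point of $P_c$. It is an interval under \eqref{Hyp:f2}. Because $f'(0)<0<f'(\eta)$, it is also an interval when $cp$ is small, and $u_+\to\eta$ as $cp\to0$.

\begin{lemma}\label{Le:Plateau}
Consider a wave for which \eqref{Hyp:Int} holds. Then $\Th\geq u_+$ on $\supp\M$. Let $(a,\infty)$ be the largest half-line on which $\Th'>0$, with $a\geq-\infty$. Then $\supp\M\cap(a,\infty)$ is an interval $[s_0,s_1]$, the function $\M$ is positive and $\mathcal C^1$ in $(s_0,s_1)$, and
\[\Th(s_0)<\gamma_c,\qquad F(\Th(s_1))\geq F(1)-p^2/2.\]
If the wave is monotone, then $a=-\infty$, and the wave is unique up to translation.
\end{lemma}

\begin{proof}
By \eqref{Eq:M}, the function $Z:=e^{cs}(\Th'-p)$ satisfies $Z'=-e^{cs}(f(\Th)+cp)\one_{\{Z\neq0\}}$. Consider any maximal interval on which $\Th'>0$. Near its left end, $Z<0$. While $\Th<u_-$, the function $Z$ is non-increasing, so it stays negative and $\M=0$. While $u_-\leq\Th\leq u_+$, \eqref{Eq:M} and $\M\geq0$ force $\M=0$. Once $\Th\geq u_+$, the function $Z$ is non-increasing again, so its zeros there form an interval. Since $\supp\M\subset\{\Th'>0\}$, we obtain $\Th\geq u_+$ on $\supp\M$.

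Now consider $(a,\infty)$, which exists because $\Th$ ends on the stable manifold of $(1,0)$. If $a=-\infty$, the orbit follows the graph of $P_c$ as long as $\M=0$. If $a$ is finite, then $\Th'(a)=0$ and $f(\Th(a))<0$. The orbit then starts below this graph, and cannot cross it as long as $\M=0$. In both cases it must meet $\supp\M$ before reaching $(1,0)$. By the first paragraph it does so on an interval $[s_0,s_1]$, where $\M$ is given by \eqref{Eq:M}, and $p\leq P_c(\Th(s_0))$. Hence $\Th(s_0)<\gamma_c$. The bound on $\Th(s_1)$ follows from the decay of the energy on $(s_1,\infty)$.

Let the wave be monotone. A zero of $\Th'$ would lie outside $\supp\M$ and would also be a zero of $\Th''$. It would thus be an equilibrium of \eqref{Eq:M}, which is impossible by Gronwall's lemma. So $a=-\infty$. After a translation, $\Th=\Gamma_c$ up to $s_0$, and $s_0$ is the first point at which $\Gamma_c\geq u_+$ and $\Gamma_c'=p$. The profile is then affine up to $s_1$. Finally, $(\Th(s_1),p)$ is the last point with slope $p$ on the branch of the stable manifold that reaches $(1,0)$ from the left. This determines $\Th$, and hence $\M$.
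\end{proof}

\paragraph{An example of non-uniqueness}
We will use the Hardy inequality
\begin{equation}\label{Eq:Hardy}
\int_0^\infty e^{-\lambda t}\xi^2\,dt\leq\frac4{\lambda^2}\int_0^\infty e^{-\lambda t}\xi'^2\,dt\qquad\text{for Lipschitz $\xi$ with }\xi(0)=0,
\end{equation}
which follows from an integration by parts and the Cauchy--Schwarz inequality.

Start from a cubic $f$ and any $c>0$. By \eqref{Eq:P}, $P_c$ is non-increasing on $[\eta,1]$ and $P_c(\eta)<\max P_c$. Fix $p\in(P_c(\eta),\max P_c)$ and take $L(\alpha)=p\alpha^2/(2c\lambda)$, so that $\lambda L'(c)=p$. For large $\lambda$, \eqref{Eq:Suff} provides a monotone wave. Its orbit does not depend on $\lambda$, and $\Th(s_0)<\eta$.

Choose $\Th(s_0)<a<b<\min(\eta,\Th(s_1))$. Lower $f$ near $[a,b]$ so that $-1\leq f+cp<0$ in $(a,b)$, while $f+cp>0$ in $(\Th(s_0),1]\setminus[a,b]$. If $b-a$ and the modified region are small, then $f$ is still bistable with $F(1)>0$. Moreover, the orbit with $\M=0$ issued from $(a,p)$ rises above the line $\{\Th'=p\}$ and crosses it again, transversally, at a level in $(b,\Th(s_1))$. The orbit issued from $(a',p)$ crosses the line near the same point, for every $a'<a$ close to $a$.

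Replace the corresponding part of the line by this arc. As $a'$ varies, we obtain distinct increasing solutions of \eqref{Eq:Profile} that agree near $-\infty$, with $\M\geq0$ and $\supp\M\subset\{\Th'=p\}$. They satisfy $\Th''\leq\|f\|_\infty$, so $G(s)-G(y)\leq\frac12\|f\|_\infty(s-y)^2$ for $y\in\supp\M$. By \eqref{Eq:Gain} and \eqref{Eq:Hardy}, all of them are waves once $\lambda\geq4c\|f\|_\infty/p$. \qed

\section{Proof of Theorem~\ref{Th:Coord}}

In this section and the next, we work in the frame $s=x-ct$, and we still write $\theta$, $m$ and $\alpha$ for the functions in this frame. Put $z:=\theta-\Th$ and $X(t,y):=x_\alpha(t,y)-ct$. By \eqref{Eq:Gain},
\begin{equation}\label{Eq:Gain2}
J_\alpha(y)-\cV(y)=\int_0^\infty e^{-\lambda t}\big(z(t,X)+G(X)-G(y)-\ell(c+X_t)\big)dt\qquad(y\in\supp\M).
\end{equation}
We also use the linearised operator and the auxiliary function
\[\cL:=\partial^2_{ss}+c\,\partial_s+f'(\Th)-\M,\qquad B(u):=f'(u)-\frac{f(u)}u+\frac{2p^2}{u^2}.\]

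The strategy has three stages. A small rearrangement of the fleet first creates a surplus of fish. The surplus is then made to grow at least as fast as the future is discounted. Finally, the fleet disperses.

Since $c<c_{\max}$, both $p$ and $cp$ tend to $0$ with $\lambda$, uniformly over all waves. For small $\lambda$, Lemma~\ref{Le:Plateau} therefore provides an interval $I=(s_0,s_1)$ on which $\M>0$ and $G$ is constant, and such that
\begin{equation}\label{Eq:Cover}
\Th(I)\supset\big[\gamma_c,\tfrac{1+\beta}2\big].
\end{equation}
Let $\mathcal D_0$ be the space of functions in $\mathcal C_c^\infty(I)$ with zero integral. For $\phi\in\mathcal C_c^\infty(I)$, integration by parts and \eqref{Eq:M} give
\begin{equation}\label{Eq:IBP}
\int\frac{\phi''+c\phi'}\Th=\int\Big(\frac{2p^2}{\Th^3}+\frac{cp}{\Th^2}\Big)\phi,\qquad\int\frac{\cL\phi}\Th=\int B(\Th)\frac\phi\Th .
\end{equation}

\paragraph{Two preliminary results}

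\begin{lemma}\label{Le:Seed}
If $\lambda$ is small enough, then for every wave there exist $\phi_0\in\Th\mathcal D_0$, $\rho_0\in\mathcal D_0$ and a non-zero $0\leq\chi\in\mathcal C_c^\infty(I)$ such that $\chi>0$ on $\supp\phi_0$ and $\cL\phi_0-\Th\rho_0\geq\chi$.
\end{lemma}

\begin{proof}
There is at most one $p>0$ for which $B$ is constant on $[\beta,\frac{1+\beta}2]$. So $B(\Th)$ is not constant on $I$ when $\lambda$ is small, by \eqref{Eq:Cover}. By \eqref{Eq:IBP}, we can then choose $\phi_0\in\Th\mathcal D_0$ with $\int\cL\phi_0/\Th>0$. Pick $0\leq\chi\in\mathcal C_c^\infty(I)$, positive on $\supp\phi_0$, with $2\int\chi/\Th=\int\cL\phi_0/\Th$. Take for $\rho_0$ a sufficiently fine mollification of the continuous function $\cL\phi_0/\Th$, minus $2\chi/\Th$.
\end{proof}

\begin{lemma}\label{Le:Amplify}
If $\lambda$ is small enough, then for every wave there exist $\rho_1\in\mathcal D_0$ and a non-zero, compactly supported Lipschitz function $\phi_1\geq0$ such that $\cL\phi_1-\Th\rho_1\geq2\lambda\phi_1$ in $\mathcal D'(\R)$.
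\end{lemma}

\begin{proof}
Otherwise, the conclusion fails for a sequence of waves $(\Th_n,\M_n)$ with $\lambda_n\to0$ and $c_n\to c\in[0,c_{\max}]$. We distinguish two cases.

\emph{Case $\gamma_c=\eta$.} By \eqref{Eq:Cover}, $I$ contains a point where $\Th_n=\gamma_{c_n}$. At this point, $f'(\Th_n)-\M_n\to f'(\eta)>0$ by \eqref{Eq:M}. For large $n$, we can thus choose a non-zero $0\leq\phi_1\in\mathcal C_c^\infty(I)$ supported where $f'(\Th_n)-\M_n\geq f'(\eta)/2$. By \eqref{Eq:IBP}, there is $\kappa>0$ such that $\rho_1:=(\phi_1''+c_n\phi_1'-\kappa\phi_1)/\Th_n$ has zero integral. Then
\[\cL\phi_1-\Th_n\rho_1=\big(f'(\Th_n)-\M_n+\kappa\big)\phi_1\geq\tfrac12f'(\eta)\phi_1,\]
which is a contradiction for large $n$.

\emph{Case $\gamma_c>\eta$.} Here $\sigma_c<\infty$. Normalise $\Gamma_c$ and $\Gamma_{c_n}$ so that they first reach $\eta/2$ at $s=0$. Then $\Gamma_{c_n}\to\Gamma_c$ in $\mathcal C^1_{\rm loc}$. Translate the waves so that $\Th_n=\Gamma_{c_n}$ to the left of $a_n:=\min\supp\M_n$. For large $n$, Lemma~\ref{Le:Plateau} gives $\Th_n(a_n)>\eta/2$, so $a_n>0$. As $\Gamma_{c_n}'(a_n)=\lambda_nL'(c_n)\to0$, we get $\liminf a_n\geq\sigma_c$.

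The potentials $f'(\Th_n)-\M_n$ are at least $-3k$, and they converge pointwise to $f'(\Gamma_c)$ on $(-\infty,\sigma_c)$. Let $W$ be equal to $f'(\Gamma_c)$ on $(-\infty,\sigma_c)$ and to $-3k$ elsewhere, and set
\[\mathcal Q(\varphi):=\int e^{cs}\big(W\varphi^2-\varphi'^2\big)ds .\]
The function $\varphi_0:=\Gamma_c'\one_{(-\infty,\sigma_c)}$ is Lipschitz, decays exponentially, and solves $(e^{cs}\varphi_0')'+e^{cs}W\varphi_0=0$ in $(-\infty,\sigma_c)$. For $\zeta\in\mathcal C_c^\infty(\R)$ with $\zeta(\sigma_c)=1$, integration by parts gives
\[\mathcal Q(\varphi_0+\tau\zeta)=2\tau e^{c\sigma_c}f(\gamma_c)+\tau^2\mathcal Q(\zeta).\]
This is positive for small $\tau>0$. After truncation, $\mathcal Q(\varphi)>0$ for some $\varphi\in H^1_0(K)$, where $K$ is a bounded interval. By Fatou's lemma and the Rayleigh formula, the largest Dirichlet eigenvalue of $\cL$ on $K$ is at least some $\mu>0$ for all large $n$. Its positive eigenfunction $\phi_1$, extended by zero, satisfies $\cL\phi_1\geq\mu\phi_1$ in $\mathcal D'(\R)$. Taking $\rho_1=0$ gives a contradiction.
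\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Coord}]
Fix a wave to which both lemmas apply, and a non-zero $0\leq h\in\mathcal C_c^\infty(0,1)$. We choose three parameters, in this order: $\delta\in(0,1)$, $T>3$ and $\e>0$. The positive constants $C$ and $\kappa$ depend neither on $T$ nor on $\e$.

\emph{First step: the rearrangement.} Define
\[e(t):=\delta(t-1)_+\ \text{ for }t\leq2,\qquad e(t):=\delta e^{\lambda(\min(t,T)-2)}\ \text{ for }t\geq2,\]
and
\[m:=\M+\e\rho,\qquad\rho(t,s):=h(t)\rho_0(s)-h'(t)\frac{\phi_0(s)}{\Th(s)}+e(t)\rho_1(s).\]
We have $\rho(0)=0$ and $\rho(t)\in\mathcal D_0$. For small $\e$, the density $m$ is therefore generated by the coordinated strategy
\[\alpha=c-\frac\e m\int_{-\infty}^s\rho_t\ \text{ in }I,\qquad\alpha=c\ \text{ elsewhere}.\]
The field $\alpha-c$ is $O(\e)$ and is supported in a compact subset of $I$. The fishermen in $I$ remain in $I$, where $G$ is constant, and the others do not move. Since $\ell(c+v)=o(v)$, \eqref{Eq:Gain2} becomes
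\begin{equation}\label{Eq:Gain3}
J_\alpha(y)-\cV(y)=\int_0^\infty e^{-\lambda t}z(t,X(t,y))\,dt+o(\e),
\end{equation}
uniformly in $y\in\supp\M$, as $\e\to0$ with $T$ fixed. Moreover,
\begin{equation}\label{Eq:z}
z_t-z_{ss}-cz_s+bz=-\e\Th\rho,\qquad z(0)=0,
\end{equation}
where $b:=m-(f(\theta)-f(\Th))/z$ satisfies $|b|\leq3k+1$ for small $\e$. In particular $|z|\leq C\e$ for $t\leq3$.

We will compare $\theta$ with functions $\underline\theta=\Th+\e\zeta$, where $\zeta$ is bounded and compactly supported in $s$. For small $\e$ they take values in $(0,1)$, and
\begin{equation}\label{Eq:Sub}
\underline\theta_t-\underline\theta_{ss}-c\underline\theta_s-f(\underline\theta)+m\underline\theta=\e\big(\zeta_t-\cL\zeta+\Th\rho\big)+o(\e)|\zeta|.
\end{equation}
Suppose that this is at most $-g\leq0$, and that $d:=\theta-\underline\theta$ is initially non-negative. Then the comparison principle gives
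\begin{equation}\label{Eq:d}
d\geq0,\qquad d_t-d_{ss}-cd_s+(3k+1)d\geq g .
\end{equation}

\emph{Second step: a surplus appears.} On $[0,1]$, take $\zeta=h\phi_0$. By Lemma~\ref{Le:Seed}, \eqref{Eq:d} holds with $g=\e h\chi/2$. By Duhamel's formula, $z(1)=d(1)$ is at least $\e$ times a fixed positive continuous function.

Let $K$ be a compact interval containing the supports of $\M$ and $\phi_1$. By \eqref{Eq:z} and linearity, $z\geq(\kappa-C\delta)\e$ on $[1,2]\times K$, with $\kappa$ and $C$ independent of $\delta$. Fix $\delta$ so that $\kappa-C\delta\geq\delta\max\phi_1$. Outside $K$ the right-hand side of \eqref{Eq:z} vanishes, so the maximum principle gives $z\geq0$ there for $t\in[1,2]$. Hence $z(2)\geq\e e(2)\phi_1$.

\emph{Third step: the surplus grows.} For $t\geq2$, take $\zeta=e\phi_1$. Since $e'\leq\lambda e$, Lemma~\ref{Le:Amplify} gives $\zeta_t-\cL\zeta+\Th\rho\leq-\lambda e\phi_1$. So \eqref{Eq:d} holds with $g=\e\lambda e\phi_1/2$, provided $\e$ is small in terms of $T$. Thus $z\geq d\geq0$ for all $t\geq2$. Duhamel's formula on $[t-1,t]$ gives $z\geq\kappa\e e^{\lambda t}$ on $[3,T]\times K$. By \eqref{Eq:Gain3},
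\[J_\alpha-\cV\geq\e\big(\kappa(T-3)-C\big)+o(\e)\qquad\text{on }\supp\M .\]
Taking $T$ large and then $\e$ small yields $\inf_{\supp\M}(J_\alpha-\cV)>0$.

\emph{Fourth step: the fleet disperses.} We return to the original frame. Let $T'>T$, and let $[x_*,x_*+r]$ contain $\supp m(T')$. For $t\geq T'$, replace the strategy by
\[\alpha(t,x)=\min\Big(1,\frac{(x-x_*)_+}{t-T'+r}\Big).\]
The running payoffs are bounded independently of $T'$, so $J_\alpha$ changes by $O(e^{-\lambda T'})$. Every fisherman therefore still gains if $T'$ is large.

The new flow dilates the fleet by the factor $(t-T'+r)/r$, so $\|m(t)\|_\infty\to0$. For small $\omega>0$, the function $f(u)-\omega u$ is bistable on an interval $[0,r_\omega]$, it has positive integral there, and $r_\omega\to1$ as $\omega\to0$. After some time $t_\omega$, the function $\theta_\alpha$ is a supersolution of $u_t-u_{xx}=f(u)-\omega u$. Also $\theta_\alpha(t_\omega,+\infty)=1$, because $m$ has bounded support up to that time. Theorem~\ref{Th:FM} and the comparison principle give $\liminf_{t\to\infty}\inf_{x\geq x_1}\theta_\alpha(t,x)\geq r_\omega$. Letting $\omega\to0$ concludes the proof.
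\end{proof}

\section{Proof of Theorem~\ref{Th:Pareto}}

We construct a positive measure $\nu$ on $\supp\M$ such that $\int(J_\alpha-\cV)\,d\nu<0$ unless every fisherman keeps the speed $c$. In this section $C$ depends only on $f$ and $D$, and $\lambda$ is large in terms of $f$ and $D$.

By \eqref{Eq:Nec}, $p\leq p_*$ and $c\leq p_*/(D\lambda)\leq1$. By Lemma~\ref{Le:Plateau}, $\supp\M=[0,s_1]$ after a translation, and $\Th\geq\eta/2$ there. Lemma~\ref{Le:Structure} gives $|\Th''|\leq2k\Th$. Multiplying by $\Th'$ and integrating gives $0<\Th'\leq\sqrt{2k}\,\Th$.

Fix a coordinated strategy and put $\xi(t,y):=X(t,y)-y$ for $y\in[0,s_1]$. We write $\|\cdot\|$ for the $L^2$ norm, over $\R$ or over $(0,s_1)$, and we set
\[\langle g\rangle:=\int_0^\infty e^{-\lambda t}g(t)\,dt,\qquad E_y:=\langle\xi_t(\cdot,y)^2\rangle,\qquad E:=\int_0^{s_1}E_y\,dy,\qquad N^2:=\|z\|_{H^1}^2+\|\xi\|^2 .\]
We have $G(X)-G(y)\leq C\xi^2$ and $\ell(c+v)\geq Dv^2/2$. By \eqref{Eq:Gain2} and \eqref{Eq:Hardy},
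\begin{equation}\label{Eq:Indiv}
J_\alpha(y)-\cV(y)\leq\langle z(\cdot,X(\cdot,y))\rangle-\frac D4E_y\qquad\text{for all }y\in[0,s_1].
\end{equation}

\paragraph{Displacement of the fleet}
Let $\Phi(t,s):=\int_{-\infty}^s(m-\M)$. Let $I_y$ be the segment with endpoints $y$ and $X(t,y)$, and let $n(t,s)$ be the measure of $\{y\in[0,s_1]:s\in I_y\}$. Then
\begin{equation}\label{Eq:Phi1}
|\Phi|\leq2kn,\qquad\|n\|\leq C\|\xi\|,\qquad n\leq2+\|\xi\|^2 .
\end{equation}
The first bound follows from $\Phi=\int\M(y)(\one_{X\leq s}-\one_{y\leq s})dy$. For the second, write $\|n\|^2=\iint|I_y\cap I_{y'}|\,dy\,dy'$. By symmetry we may restrict to $|\xi(y')|\leq|\xi(y)|$. The intersection then has length at most $|\xi(y)|$, and it is empty unless $|y-y'|\leq2|\xi(y)|$. For the third, $s\in I_y$ implies $|y-s|\leq1$ or $|\xi(y)|>1$.

The flow is increasing in $y$, so $\int_{-\infty}^{X(t,y)}m=\int_{-\infty}^y\M$. Hence
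\begin{equation}\label{Eq:Phi2}
|\Phi(t,X(t,y))|\leq2k|\xi(t,y)|,\qquad\xi(t,y)\,\Phi(t,\cdot)\leq0\ \text{ on }I_y .
\end{equation}
Set $O_0:=(-\infty,0)$ and $O_{s_1}:=(s_1,\infty)$. For $y\in\{0,s_1\}$, monotonicity of the flow also shows that $\Phi=0$ on $O_y\setminus I_y$.

\paragraph{Response of the fish}
With $b:=(f(\theta)-f(\Th))/z$, so that $|b|\leq k$, we have
\begin{equation}\label{Eq:z2}
z_t-z_{ss}-cz_s=bz-mz-\Th\Phi_s=(b-\M)z-\theta\Phi_s,\qquad z(0)=0.
\end{equation}
On bounded time intervals, $m$ is bounded and compactly supported, so $z\in H^1_tL^2_s\cap L^2_tH^2_s$. This justifies the computations below.

\begin{lemma}\label{Le:Energy}
We have $\langle N^2\rangle\leq C\lambda^{-2}E$. Moreover, for $y\in\{0,s_1\}$,
\begin{equation}\label{Eq:End}
\Big\langle z(\cdot,X(\cdot,y))-z(\cdot,y)+\int_{O_y}\Th|\Phi|\Big\rangle\leq\frac D4E_y+C\lambda^{-2}E .
\end{equation}
\end{lemma}

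\begin{proof}
Multiply \eqref{Eq:z2} by $z$ and use $m\geq0$ and \eqref{Eq:Phi1}. This gives
\[\frac d{dt}\|z\|^2+\|z_s\|^2\leq C\big(\|z\|^2+\|\xi\|^2\big).\]
Integrating against $e^{-\lambda t}$ and using \eqref{Eq:Hardy} proves the first claim.

For the second claim, consider $R:=z_s-\theta\Phi$ and
\[\cF:=\int\Big(\frac{z_s^2}2+\frac{mz^2}2+(m-\M)\Th z\Big)ds+A\big(\|z\|^2+\|\xi\|^2\big).\]
Since $\int(m-\M)\Th z=-\int\Phi\,(\Th z)_s$, we can fix $A=A(f)$ so that $\cF\geq N^2/4$. When $N\leq2$, \eqref{Eq:Phi1} gives $\|\Phi\|_\infty\leq C$, and therefore
\begin{equation}\label{Eq:Trace}
\int mg^2=\int\M g^2-2\int\Phi gg_s\leq C\|g\|_{H^1}^2\qquad\text{for all }g\in H^1(\R).
\end{equation}
In particular $\cF\leq CN^2$ when $N\leq2$. Let $S:=\{t:\cF(t)<1\}$. Then $N\leq2$ on $S$, while $N\geq1/C$ outside $S$.

By \eqref{Eq:z2}, $R_s=z_t-cz_s+(\M-b)z-(\Th'+z_s)\Phi$. So $\|R\|_{H^1}\leq C(\|z_t\|+N)$ on $S$. Next, \eqref{Eq:z2} and the continuity equation give
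\[\cF'=-\|z_t\|^2+\int(cz_s+bz+2Az)z_t+2A\int_0^{s_1}\xi\xi_t+\int_0^{s_1}\M(y)\,\xi_t\,(\theta z_s+\Th'z)(t,X)\,dy .\]
By \eqref{Eq:Phi2}, $|z_s(t,X)|\leq|R(t,X)|+C|\xi|$. By \eqref{Eq:Trace}, the last integral is then at most $C\|\xi_t\|(\|R\|_{H^1}+N)$ on $S$. Young's inequality yields, for almost every $t$,
\[\frac d{dt}\min(\cF,1)+\frac12\|z_t\|^2\one_S\leq C\big(\|\xi_t\|^2+N^2\big).\]
We integrate against $e^{-\lambda t}$. The first term contributes a non-negative amount, since $\cF\geq0=\cF(0)$. Hence $\langle\one_S\|z_t\|^2\rangle\leq CE$, and so
\begin{equation}\label{Eq:R}
\langle\one_S\|R\|_\infty^2\rangle\leq CE .
\end{equation}

Now let $y\in\{0,s_1\}$. By the sign property in \eqref{Eq:Phi2},
\[z(t,X)-z(t,y)=\int_y^XR-\int_{I_y}\theta|\Phi|\leq\|R\|_\infty|\xi(t,y)|-\int_{O_y}\Th|\Phi|+CN^2 .\]
We use this bound on $S$. Outside $S$ we use instead $|z|\leq1\leq CN^2$, together with
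\[\int_{O_y}|\Phi|\leq C\int_0^{s_1}\big(|\xi(t,y')|-|y'-y|\big)_+dy'\leq C\big(\|\xi\|+\|\xi\|^2\big)\leq CN^2 .\]
By \eqref{Eq:R} and \eqref{Eq:Hardy}, the left-hand side of \eqref{Eq:End} is at most $C\lambda^{-1}(EE_y)^{1/2}+C\lambda^{-2}E$. Young's inequality concludes the proof.
\end{proof}

\paragraph{The welfare weights}
Let $\cL^*:=\partial^2_{ss}-c\,\partial_s+f'(\Th)-\M$. Define a continuous function $\psi$ by $\psi=1/\Th$ on $[0,s_1]$ and, on $O_0$ and $O_{s_1}$, as the bounded solution of $\cL^*\psi=\lambda\psi$. For large $\lambda$, comparison with exponentials of rates $\frac12\sqrt\lambda$ and $2\sqrt\lambda$ shows that $\psi$ decays exponentially, that $0<\psi\leq C$, and that $|\psi'|\leq2\sqrt\lambda\,\psi$.

On each $O_y$, the function $\Psi:=(\psi\Th)'/\Th=\psi'+\psi\Th'/\Th$ satisfies $\Psi'\geq(\lambda-C\sqrt\lambda)\psi>0$ and tends to $0$ at infinity. On $(0,s_1)$ it vanishes. Setting $\nu_0:=\Psi(0^-)$ and $\nu_{s_1}:=-\Psi(s_1^+)$, we obtain
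\begin{equation}\label{Eq:psi}
0<\nu_y\leq C\sqrt\lambda,\qquad|(\psi\Th)'|\leq\nu_y\Th\ \text{ on }O_y\qquad(y\in\{0,s_1\}).
\end{equation}
The jumps of $\psi'$ are those of $\Psi$. By \eqref{Eq:IBP}, therefore,
\[\nu:=(\lambda-\cL^*)\psi=\frac{\lambda-B(\Th)}\Th\one_{[0,s_1]}+\nu_0\delta_0+\nu_{s_1}\delta_{s_1}.\]
This is a positive measure, whose density on $(0,s_1)$ lies between $\lambda/2$ and $C\lambda$.

\begin{proof}[Proof of Theorem~\ref{Th:Pareto}]
Since $f\in\mathcal C^2$, \eqref{Eq:z2} reads $z_t-\cL z=r-\theta\Phi_s$ with $|r|\leq Cz^2$. Test this equation against $e^{-\lambda t}\psi$ and use \eqref{Eq:Phi1} and \eqref{Eq:psi}:
\[\int\langle z\rangle\,d\nu=\Big\langle\int\psi r+\int\Phi\,(\psi z)_s+\int\Phi\,(\psi\Th)'\Big\rangle\leq C\sqrt\lambda\,\langle N^2\rangle+\sum_{y\in\{0,s_1\}}\nu_y\Big\langle\int_{O_y}\Th|\Phi|\Big\rangle .\]
We now replace $z(t,y)$ by $z(t,X(t,y))$ on the left. For the density part of $\nu$, we use
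\[\int_0^{s_1}|z(t,X)-z(t,y)|\,dy\leq\int n|z_s|\leq CN^2 .\]
For the two atoms we use \eqref{Eq:End}, which absorbs the integrals over $O_y$. As $\langle N^2\rangle\leq C\lambda^{-2}E$, we obtain
\[\int\langle z(\cdot,X(\cdot,y))\rangle\,d\nu(y)\leq\frac C\lambda E+\frac D4\big(\nu_0E_0+\nu_{s_1}E_{s_1}\big).\]
Integrating \eqref{Eq:Indiv} against $\nu$ then gives
\[\int(J_\alpha-\cV)\,d\nu\leq\Big(\frac C\lambda-\frac{D\lambda}8\Big)E .\]
For large $\lambda$ the bracket is negative. If $J_\alpha\geq\cV$ on $[0,s_1]$, it follows that $E=0$. By continuity of the flow, $X(t,y)=y$ for all $t\geq0$ and $y\in[0,s_1]$.
\end{proof}

\section{Conclusion and open problems}

The existence of reversed waves is governed by a single curve $c=c^*(\lambda)$, and whether coordination can help every fisherman depends on the discount factor. Three questions remain open.
\begin{enumerate}
\item Theorems~\ref{Th:Coord} and~\ref{Th:Pareto} do not cover intermediate discount factors. We do not know whether a single curve separates the two behaviours. The proof of Theorem~\ref{Th:Pareto} also uses the fact that fishermen who follow a common Lipschitz field cannot overtake one another, so it does not apply to plans that allow overtaking.
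\item The strategy of Theorem~\ref{Th:Coord} gives a gain that we have not quantified, and the fish may recover very late. It would be useful to know how large a gain can be guaranteed to every fisherman, and how early the recovery can start.
\item The stability of reversed waves under the full Mean Field Game dynamics, raised in \cite{KMR}, is not addressed here.
\end{enumerate}

\end{document}
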